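\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\core}{core}

\title{Which Courant brackets are C-brackets?\\[4pt]
\large Closure without the strong constraint, and twist matrices\\
for all $O(d,d)$ gaugings with $d\le 7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

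\begin{document}
\maketitle

\begin{abstract}
Deser and Stasheff wrote the C-bracket of double field theory as a derived
bracket whose master equation gives the strong constraint. We drop the strong
constraint. We prove that every closed algebra of gauge parameters that spans
the tangent spaces is, near a generic point, of Scherk--Schwarz type in
curvilinear coordinates. Its C-bracket is then the derived bracket of a
transitive Courant algebroid. Conversely, we prove that for $d\le7$ every
$O(d,d)$ gauging comes from a real twist matrix and a dilaton on flat doubled
space. This was known for $d\le3$. For arbitrary $d$ we reduce the existence of
twists to compact simple Lie algebras of rank at least two, decide exactly when
a twist can satisfy the strong constraint, and realize every gauging to any
prescribed accuracy by a periodic matrix.
\end{abstract}

\section{Setting and results}

Let $M$ be a pseudo-Riemannian manifold of signature $(n_+,n_-)$ and dimension
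$n$, and let $\nabla\varphi$ denote the gradient of a function. A
\emph{D-bracket} is an $\R$-bilinear operation $\circ$ on vector fields with
\begin{equation}\label{ax}
u\circ v+v\circ u=\nabla\ip uv,\qquad
u\ip vw=\ip{u\circ v}w+\ip v{u\circ w}.
\end{equation}
This is a metric algebroid structure on $TM$ in the sense of Vaisman
\cite{Vai}. Its skew part is the \emph{C-bracket}. On flat space
$\R^{n_+,n_-}$ we always use
\begin{equation}\label{flat}
\ip{u\circ v}w=\ip{\partial_uv}w-\ip{\partial_vu}w+\ip{\partial_wu}v .
\end{equation}
On $\R^{d,d}$ this is the generalized Lie derivative of double field theory.
Put
\[
J(u,v,w)=u\circ(v\circ w)-(u\circ v)\circ w-v\circ(u\circ w).
\]
A \emph{sector} is a real vector space $L$ of vector fields that is closed under
$\circ$ and on which $J=0$. The condition $J=0$ is the \emph{closure
constraint} on gauge parameters \cite[eq.~(2.40)]{GMNP}. A sector is
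\emph{full} if it spans every tangent space, as it does when it contains a
generalized vielbein.

A \emph{quadratic Lie algebra} is a finite-dimensional real Lie algebra with a
nondegenerate invariant symmetric form. Those of signature $(d,d)$ are the
\emph{$O(d,d)$ gaugings}. A \emph{twist} of an $n$-dimensional quadratic Lie
algebra $\g$ is a linear map $a\mapsto E_a$ to vector fields on $M$ such that
\[
\ip{E_a}{E_b}=\ip ab,\qquad E_a\circ E_b=E_{[a,b]} .
\]
On flat space this is an $O(n_+,n_-)$-valued twist matrix solving
$3E_{[A}{}^M\partial_{|M|}E_B{}^NE_{C]N}=f_{ABC}$. These are $\binom n3$
equations for $\binom n2$ unknown functions. A \emph{dilaton} for the twist is a
function $\lambda$ with $\dv(e^{-2\lambda}E_a)=0$ for all $a$. A family of
fields on flat space satisfies the \emph{strong constraint} if
$\ip{\nabla\varphi}{\nabla\psi}=0$ for all of their Cartesian components
$\varphi,\psi$.

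\subsection*{Previous results}

The main theorem of Deser and Stasheff \cite[Theorem 3]{DS} expresses the
C-bracket as the skew part of a derived bracket $\{\{\mu,u\},v\}$ on
Roytenberg's double of a Lie bialgebroid. They obtain the strong constraint
from $\{\mu,\mu\}=0$. Deser and S\"amann \cite{DSa} allowed
$\{\mu,\mu\}\ne0$ and derived slightly weaker conditions on the fields. See
\cite{MS} for a survey of the related algebroids. Two questions remained.

\emph{What are the solutions of the closure constraint?}
Gra\~na and Marqu\'es \cite{GM} showed that the generalized Scherk--Schwarz
ansatz gives solutions that violate the strong constraint. Whether there are
others is left open in \cite[\S2.2.1]{GMNP}. It was observed in \cite{BFHLS}
that closure forces the strong constraint on scalars.

\emph{Which gaugings have a twist on flat space?}
Dibitetto, Fern\'andez-Melgarejo, Marqu\'es and Roest \cite{DFMR} found twists
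for all gaugings with $d\le3$ by classifying the orbits. Products of such twists
are used in \cite{CDFGI}. Strongly constrained twists can be built from a
Lagrangian subalgebra when there is one \cite{LM,DHT}. There is a heterotic
version, in which the structure constants of a gauge algebra are added to the
bracket by hand \cite{HSS}. On reaching all gaugings, Codina and Marqu\'es
\cite[\S2.2]{CM} record that this was proved for $O(3,3)$ and that ``a proof is
still missing in general''. We know of no result covering all gaugings for any
$d\ge4$.

\subsection*{New results}

Let $\R^{r,r}$ also denote the abelian quadratic Lie algebra with its standard
pair of dual null bases. A \emph{box} is a product of open intervals, possibly
unbounded.

\begin{defn}
A \emph{Scherk--Schwarz chart} on an open set $W\subset M$ consists of a
submersion $x$ from $W$ onto a box $B\subset\R^r$, a quadratic Lie algebra $\kk$
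of dimension $n-2r$, and a twist $(e_a,P_i,Q^i)$ of $\kk\oplus\R^{r,r}$ on $W$
with $Q^i=\nabla x^i$. Its space of gauge parameters is
\[
S=\{X^i(x)P_i+s^a(x)e_a+\alpha_i(x)Q^i\;:\;X^i,s^a,\alpha_i\in C^\infty(B)\}.
\]
\end{defn}

The usual ansatz is the \emph{product chart}. There $W=\R^{r,r}\times N$ has
linear coordinates $(x^i,\tilde x_i)$ on the first factor,
$P_i=\partial/\partial x^i$, $Q^i=\partial/\partial\tilde x_i$, and $e$ is a
twist of $\kk$ on an open subset $N$ of flat space.

\begin{mainthm}[Classification]\label{A}
Let $\circ$ be any D-bracket on $M$.
\begin{enumerate}
\item[(a)] For each full sector $L$ there is a dense open set $M_0\subset M$
such that every point of $M_0$ lies in a Scherk--Schwarz chart with
$L|_W\subset S$. If the metric and the elements of $L$ are real-analytic, then
$M_0=M$.
\item[(b)] For every Scherk--Schwarz chart, $S$ is a full sector. Represent its
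elements as functions $X^i\xi_i^*+s^a\zeta_a+\alpha_i\xi^i$ on the even
symplectic supermanifold $T^*\Pi TB\times\Pi\kk$, where
$\{p_i,x^j\}=\{\xi_i^*,\xi^j\}=\delta_i^j$ and
$\{\zeta_a,\zeta_b\}=\ip{e_a}{e_b}$. With $f_{abc}$ the structure constants of
$\kk$,
\[
u\circ v=\{\{\mu,u\},v\},\qquad
\mu=\xi^ip_i-\tfrac16f^{abc}\zeta_a\zeta_b\zeta_c,\qquad \{\mu,\mu\}=0 .
\]
\end{enumerate}
\end{mainthm}

The strongly constrained situation of \cite{DS} is the case $\kk=0$; see
Remark~\ref{sharp}.

To say which $\kk$ occur on flat space we need an invariant. For a real simple
Lie algebra $\f s$, take a minimal parabolic subalgebra with Langlands
decomposition $\f m\oplus\f a\oplus\f n$ and put $\f c(\f s)=[\f m,\f m]$. This
compact semisimple algebra is unique up to inner automorphisms of $\f s$. It
equals $\f s$ if $\f s$ is compact, and it is zero if $\f s$ is split or
complex. Let $\f c(\g)$ be the sum of the $\f c(\f s)$ over the simple
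\emph{ideals} $\f s$ of $\g$. The form of $\g$ is definite on each simple factor
of $\f c(\g)$ (Lemma~\ref{red}). Call two factors \emph{opposite} if some Lie
algebra isomorphism between them reverses the sign of the form. Delete opposite
pairs until none is left, and call the result $\core(\g)$.

\begin{mainthm}[Existence]\label{B}
Let $\g$ be a quadratic Lie algebra of signature $(n_+,n_-)$.
\begin{enumerate}
\item[(a)] If every simple factor of $\core(\g)$ is isomorphic to $\f{su}(2)$,
then $\g$ has a real-analytic twist and dilaton on all of flat
$\R^{n_+,n_-}$. The hypothesis always holds when $n_+,n_-\le7$. In particular it
holds for every $O(d,d)$ gauging with $d\le7$.
\item[(b)] In general, $\g$ has a twist on a nonempty open subset of flat space
whenever each simple factor of $\core(\g)$ has one.
\item[(c)] $\g$ has a strongly constrained twist on a nonempty open subset of
flat space if and only if $\core(\g)=0$.
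\end{enumerate}
\end{mainthm}

Part (a) applies in every dimension to all $\g$ without simple ideals. Part (c)
concerns the twist only, not the dilaton. As in \cite{DFMR}, we do not require
the twist to descend to a compact quotient. Theorems \ref{A} and \ref{B}(a),
with the product chart, give at once:

\begin{cor}
For $d\le7$, the Courant algebroids arising from Scherk--Schwarz charts in flat
$\R^{d,d}$ are exactly the $TB\oplus\kk\oplus T^*B$ with $\dim B=r\le d$ and
$\kk$ an arbitrary quadratic Lie algebra of signature $(d-r,d-r)$. Near a generic
point, every full sector embeds in one of them.
\end{cor}

We do not settle exact existence when the core has a factor of rank at least
two. The first such gauging is $\f{su}(3)\oplus\R^{0,8}$, with $d=8$. For all
gaugings, in all dimensions, we prove an approximate version. For a map
$U:V\to O(V)$, where $V=\R^{n_+,n_-}$, define the \emph{flux}
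$F_U(a,b,c)=\ip{Ua\circ Ub}{Uc}$. Fix any auxiliary norms.

\begin{mainthm}[Approximation]\label{C}
For every $f\in\Lambda^3V^*$ and every $\varepsilon>0$ there is a real-analytic
$U:V\to O(V)$, $2\pi$-periodic in each orthonormal coordinate, with
$\sup|U-1|<\varepsilon$ and $\sup|F_U-f|<\varepsilon$.
\end{mainthm}

\section{Preliminaries}

The axioms \eqref{ax} imply
\begin{equation}\label{leib}
u\circ(\varphi v)=\varphi\,u\circ v+u(\varphi)v,\qquad
(\varphi u)\circ v=\varphi\,u\circ v-v(\varphi)u+\ip uv\nabla\varphi .
\end{equation}
In particular a D-bracket restricts to open sets.

A \emph{Courant algebroid} is a vector bundle $C\to B$ with a metric, an anchor
$\rho:C\to TB$ and a bracket $\circ$ satisfying $J=0$ and \eqref{ax}. Here
sections act on functions through $\rho$, and $\nabla$ is replaced by
$D=\rho^*\dd$. Standard consequences are \eqref{leib} and
\[
D\varphi\circ u=0,\qquad \rho D=0,\qquad \rho(u\circ v)=[\rho u,\rho v].
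\]
The algebroid is \emph{transitive} if $\rho$ is onto. We use two published
results.

\begin{itemize}
\item Roytenberg \cite{Roy}: on a graded symplectic manifold of degree two, a
cubic function $\mu$ with $\{\mu,\mu\}=0$ defines a Courant algebroid on the
functions of degree one, with $u\circ v=\{\{\mu,u\},v\}$ and
$D\varphi=\{\mu,\varphi\}$.
\item Li-Bland and Meinrenken \cite{LM}: let a quadratic Lie algebra $\g$ act on
$B$ by a homomorphism $\rho$ to vector fields, and suppose that every stabilizer
$\q$ is coisotropic, that is, $\q^\perp\subset\q$. Then $B\times\g$ is a Courant
algebroid with anchor $\rho$ and
\begin{equation}\label{act}
u\circ v=[u,v]_\g+\rho(u)v-\rho(v)u+\rho^*\ip{\dd u}v .
\end{equation}
\end{itemize}

The local triviality of transitive Courant algebroids is known; it is a special
case of the splitting theorem in \cite{BBLM}. We need it on a whole box and with
one section prescribed, so we include a proof.

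\begin{lemma}\label{darb}
Let $C=B\times\R^n$ be a transitive Courant algebroid over a box
$B\subset\R^r$, and put $Q^i=Dx^i$. Then $C$ has a frame $(e_a,P_i,Q^i)$ whose
inner products and brackets are those of $\kk\oplus\R^{r,r}$, for some quadratic
Lie algebra $\kk$. For $P_1$ one may take any null section with anchor
$\partial_1$. If the data are real-analytic, so is the frame.
\end{lemma}

\begin{proof}
The $Q^i$ are null and mutually orthogonal, and $Q^i\circ u=0$ for all $u$.
Suppose that $P_1,\dots,P_{k-1}$ satisfy
\[
\rho(P_i)=\partial_i,\qquad \ip{P_i}{P_j}=0,\qquad P_i\circ P_j=0 .
\]
The operators $P_j\circ(\cdot)$ are metric covariant derivatives along
$\partial_1,\dots,\partial_{k-1}$. They commute because $J=0$. The sections
$P_1,\dots,P_{k-1}$ and all the $Q^i$ are parallel for them.

On a slice where $x^1,\dots,x^{k-1}$ are constant, choose a section $P$ with
$\rho(P)=\partial_k$. Using the matrix $\rho^T(\rho\rho^T)^{-1}$ for this choice
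preserves analyticity. On the slice put
\[
P_k=P-\sum_{j<k}\ip P{P_j}Q^j-\tfrac12\ip PP\,Q^k ,
\]
and extend $P_k$ to $B$ by parallel transport. On the slice,
$\ip{P_k}{Q^i}=\delta^i_k$ and $\ip{P_k}{P_j}=0$ for $j\le k$. These identities
hold on all of $B$, since the sections involved are parallel. Hence
$\rho(P_k)=\partial_k$, and \eqref{ax} gives $P_k\circ P_j=0$ for $j\le k$. This
constructs $P_1,\dots,P_r$.

At one point choose a basis of the orthogonal complement of the $P_i$ and $Q^i$.
Extend it to sections $e_a$ that are parallel for all the $P_i$. All inner
products in the resulting frame are constant, so $\circ$ is skew on the frame.
Thus $e_a\circ P_i=e_a\circ Q^i=0$. By \eqref{ax}, $e_a\circ e_b$ is orthogonal
to the $P_i$ and $Q^i$. It is parallel because $J=0$. So it is a constant linear
combination of the $e_c$, and these span a quadratic Lie algebra.
\end{proof}

On flat space $V$ we compute fluxes as follows. For $U:V\to O(V)$ put
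$\Omega^U_u=(\partial_uU)U^{-1}$. By \eqref{flat},
\begin{equation}\label{Phi}
F_U(a,b,c)=\Phi_U(Ua,Ub,Uc),\qquad
\Phi_U(u,v,w):=\sum_{\rm cyc}\ip{\Omega^U_uv}w .
\end{equation}
For a pointwise product of two such maps,
\begin{equation}\label{prod}
\Phi_{RU}(u,v,w)=\Phi_R(u,v,w)+\sum_{\rm cyc}\ip{R\,\Omega^U_uR^{-1}v}w .
\end{equation}
Write $(u\wedge v)w=\ip uwv-\ip vwu$. A term $\alpha\otimes(u\wedge v)$ in
$\Omega^U$, with $\alpha$ a one-form, contributes
$\alpha\wedge u^\flat\wedge v^\flat$ to $\Phi_U$.

\section{Proof of Theorem \ref{A}}

\paragraph{Part (b).}
The equation $\{\mu,\mu\}=0$ is the Jacobi identity of $\kk$. So the derived
bracket makes $TB\oplus\kk\oplus T^*B$ a Courant algebroid with $Dx^i=\xi^i$.
The only nonzero brackets among $\zeta_a,\xi_i^*,\xi^i$ are
$\zeta_a\circ\zeta_b=f_{ab}{}^c\zeta_c$.

In the chart, $Q^i=\nabla x^i$ gives $P_j(x^i)=\delta^i_j$ and
$e_a(x^i)=Q^j(x^i)=0$. Hence the two brackets agree on the frame, and they extend
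to coefficients in $C^\infty(B)$ by the same rules \eqref{leib}. They therefore
agree on $S$. In particular $S$ is a full sector.

\paragraph{Part (a), Step 1: a null foliation.}
Let $\mathcal A$ be the real span of the functions $\ip uv$ with $u,v\in L$. By
\eqref{ax}, $\nabla\varphi\in L$ for $\varphi\in\mathcal A$. Hence
$u(\varphi)=\ip u{\nabla\varphi}\in\mathcal A$ for $u\in L$. For arbitrary vector
fields,
\begin{equation}\label{sym}
J(u,v,w)+J(v,u,w)=-(\nabla\ip uv)\circ w .
\end{equation}
So $\nabla\varphi\circ w=0$ for $\varphi\in\mathcal A$ and $w\in L$. The second
axiom in \eqref{ax}, applied with $u=\nabla\varphi$, then gives
$\ip{\nabla\varphi}{\nabla\psi}=0$ for $\varphi,\psi\in\mathcal A$.

Let $N_m=\{\dd\varphi_m:\varphi\in\mathcal A\}$. The function $\dim N_m$ is
bounded and lower semicontinuous. It is therefore locally constant on a dense
open set $M_0$.

In the analytic case, let $\phi_t$ be the flow of some $u\in L$, and let
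$\varphi\in\mathcal A$. The curve $t\mapsto\dd(\phi_t^*\varphi)_m$ is analytic,
and its Taylor coefficients $\dd(u^k\varphi)_m/k!$ lie in $N_m$. Thus
$\phi_t^*N_{\phi_t(m)}\subset N_m$, and reversing the flow gives equality. Since
$L$ is full, compositions of such flows move $m$ to every nearby point. So we can
take $M_0=M$.

\paragraph{Step 2: a Courant algebroid on the leaf space.}
Fix $m\in M_0$ and put $r=\dim N_m$. Choose $x^1,\dots,x^r\in\mathcal A$ with
independent differentials at $m$, and $u_1,\dots,u_n\in L$ forming a basis at
$m$. Let $W$ be a small coordinate box around $m$ whose first $r$ coordinates are
the $x^i$, and put $B=x(W)$. Call a function on $W$ \emph{basic} if it is a
function of $x$.

Every element of $\mathcal A$ is basic on $W$. The fields $u_a$ preserve basic
functions, and their Gram matrix is basic. Let $\widehat L$ be the free module
over the basic functions generated by the $u_a$. It consists of those $w$ for
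which all $\ip w{u_a}$ are basic. So it contains $L|_W$ and the gradients of basic
functions. By \eqref{leib} it is closed under $\circ$.

We claim that $J=0$ on $\widehat L$. Let $u,v,w\in\widehat L$ and let $\varphi$ be
basic. The field $\nabla x^i$ annihilates basic functions, and
$\nabla x^i\circ u_a=0$. Hence $\nabla x^i\circ w=0$. Writing
$\varphi_i=\partial\varphi/\partial x^i$, we get from \eqref{leib}
\begin{equation}\label{triv}
\nabla\varphi\circ w=-w(\varphi_i)\nabla x^i+w(x^i)\nabla\varphi_i=0,
\end{equation}
by the symmetry of second derivatives. It follows that
$u\circ\nabla\varphi=\nabla(u\varphi)$, and so
\[
(u\circ v)\varphi=u\ip v{\nabla\varphi}-\ip v{u\circ\nabla\varphi}
=uv\varphi-vu\varphi .
\]
Therefore
\[
J(u,v,\varphi w)-\varphi J(u,v,w)
=\bigl(uv\varphi-vu\varphi-(u\circ v)\varphi\bigr)w=0 .
\]
By \eqref{sym} and \eqref{triv}, $J$ is skew in its first two arguments on
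$\widehat L$. It is also skew in its last two, since
\[
J(u,v,w)+J(u,w,v)=\nabla\bigl(u\ip vw-\ip{u\circ v}w-\ip{u\circ w}v\bigr)=0 .
\]
So $J$ is trilinear over the basic functions. It vanishes on the $u_a$, which
proves the claim.

Thus $\widehat L$ is the space of sections of a Courant algebroid $B\times\R^n$,
with $\rho(u)=u(x^i)\partial_i$ and $D\varphi=\nabla\varphi$. This algebroid is
transitive, because the $u_a$ span $TW$ and $x$ is a submersion. The frame given
by Lemma~\ref{darb} is a Scherk--Schwarz chart with $S=\widehat L$. \qed

\begin{rem}\label{sharp}
(i) \emph{The case $\kk=0$.} On flat space,
$\nabla\varphi\circ w=\partial_{\nabla\varphi}w$. So every element of $S$ is
constant along the distribution $\mathcal N$ spanned by the $Q^i$. In particular
the Hessian of $x^j$ annihilates $\mathcal N$, so all derivatives of $Q^j$ lie in
$\mathcal N^\perp$. If $\kk=0$, then $\mathcal N^\perp=\mathcal N$. Hence
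$\mathcal N$ is locally a constant Lagrangian subspace, and $S$ satisfies the
strong constraint.

(ii) \emph{Curvilinear charts are needed.} On $\R^{2,2}$, with metric
$\dd\varrho^2+\varrho^2\dd\theta^2-\dd t^2-\dd\tau^2$ and $\varrho>0$, take
\[
x=\varrho-t,\quad Q=\partial_\varrho+\partial_t,\quad
P=\tfrac12(\partial_\varrho-\partial_t),\quad
e_1=\varrho^{-1}\partial_\theta,\quad e_2=\partial_\tau .
\]
The three-form \eqref{Phi} is the wedge product of $\dd\theta$ with the area form
of the $(\varrho,\theta)$-plane, so it vanishes. This is therefore a chart with
$\kk$ abelian. Its sector is nowhere contained in that of a product chart.
Indeed, inner products in a product chart are harmonic, whereas $\ip{xP}Q=x$ has
Laplacian $1/\varrho$.

(iii) \emph{Fullness is needed.} On $\R^{d,d}$ the fields
$X^i(x,\tilde x)\,\partial/\partial x^i$ form a sector on which $\circ$ is the Lie
bracket. It contains $\partial_1$, $x^1\partial_1$ and $\tilde x_1\partial_1$. If
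it lay in some $S$, then $x^1$ and $\tilde x_1$ would both be basic. This is
impossible, since their gradients are not orthogonal.
\end{rem}

\section{Reduction of quadratic Lie algebras}

If $\q\subset\g$ is a coisotropic subalgebra, then $\q^\perp$ is an ideal of $\q$
and $\q/\q^\perp$ is a quadratic Lie algebra.

\begin{lemma}\label{red}
The simple factors of $\f c(\g)$ are definite and mutually orthogonal. There is a
coisotropic subalgebra $\q\subset\g$ such that $\q/\q^\perp$ is the orthogonal sum
of $\core(\g)$ and an abelian algebra.
\end{lemma}

\begin{proof}
A simple ideal $\f s$ has only inner derivations, so $\g$ is the direct sum of
$\f s$ and its centralizer. The sum is orthogonal because $\f s=[\f s,\f s]$.
Hence $\g$ is the orthogonal sum of its simple ideals and an ideal $\g_0$ that has
no simple ideals.

\emph{The summand $\g_0$.} It is known that $\g_0$ has an isotropic ideal $\f i$
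with $\f i^\perp/\f i$ abelian \cite{KO}. Here is a proof. Take a maximal isotropic
ideal $\f i$ and put $\f h=\f i^\perp/\f i$. The algebra $\g_0$ acts on $\f h$ by
skew derivations. Every invariant subspace $\f b\subset\f h$ is nondegenerate,
since otherwise $\f b\cap\f b^\perp$ would lift to a larger isotropic ideal. In
particular $\f h=\f z\oplus\f z^\perp$, where $\f z$ is the centre.

Suppose that $\f z^\perp$ has a nonzero radical, and let $\f b$ be the last nonzero
term of the derived series of this radical. It is an invariant abelian ideal, and
$\ip{[\f h,\f b]}{\f b}=\ip{\f h}{[\f b,\f b]}=0$. As $\f b$ is nondegenerate, it
is central. This contradicts $\f z\cap\f z^\perp=0$. So $\f z^\perp$ is semisimple.

Suppose that $\f z^\perp$ has a simple ideal $\bar{\f s}$. By Levi's theorem it
lifts to a simple subalgebra $\f s\subset\f i^\perp$. Invariance of the form gives
$[\f i^\perp,\f i]=0$. Thus $\f s$ acts trivially on $\f i$, on $\f h/\bar{\f s}$
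and on $\g_0/\f i^\perp$. By Weyl's theorem, $\g_0$ is the sum of $\f s$ and a
trivial $\f s$-module. Then $\f s$ is a simple ideal of $\g_0$, a contradiction.
So $\f h$ is abelian.

\emph{A simple ideal $\f s$.} Consider the restricted root decomposition
$\f s=(\f m\oplus\f a)\oplus\bigoplus_\alpha\f s_\alpha$. By invariance, two weight
spaces are orthogonal unless their weights sum to zero. Hence
$(\f m\oplus\f a\oplus\f n)^\perp=\f n$. The minimal parabolic is therefore
coisotropic, with quotient $\f m\oplus\f a$. This reductive algebra is the
orthogonal sum of its centre and the simple factors of $\f c(\f s)$. On each such
compact simple factor the form is a nonzero multiple of the Killing form, so it is
definite.

Let $\q_0$ be the sum of $\f i^\perp\subset\g_0$ and these minimal parabolics. Then
$\q_0/\q_0^\perp$ is the sum of $\f c(\g)$ and an abelian algebra. In this quotient,
replace each deleted pair of opposite factors by the graph of a sign-reversing
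isomorphism between them. That graph is a Lagrangian subalgebra of the pair. Let
$\q\subset\q_0$ be the preimage of the resulting subalgebra. It has the required
property.
\end{proof}

\section{Construction of twists}

The idea is to realize $\g$ by sections of $TB\oplus(\q/\q^\perp)\oplus T^*B$, and
then to place this Courant algebroid in flat space by a product chart. The
coordinates of $B$ are null. All violation of the strong constraint by the twist
comes from $\q/\q^\perp$.

Call a twist of $\kk$ \emph{elementary} if it is real-analytic on all of flat
space, all its fields are divergence-free, and the fields of central elements are
constant.

\begin{prop}\label{ind}
Let $\q\subset\g$ be a coisotropic subalgebra of codimension $r$, and put
$\kk=\q/\q^\perp$. Let $e$ be a twist of $\kk$ on an open set $N$ of flat space.
Then $\g$ has a twist on $\R^{r,r}\times N$ that lies in the space $S$ of the product
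chart. If $e$ is elementary, this twist can be chosen real-analytic and with a
real-analytic dilaton.
\end{prop}

\begin{proof}
\emph{Step 1: an action and its divergence.} Let $G$ be a Lie group with Lie algebra
$\g$. Foliate it by the right cosets of the connected subgroup with Lie algebra
$\q$. The left-invariant vector fields descend to a connected local leaf space $B$
near the identity. This gives a transitive analytic action $\rho$ of $\g$ on $B$.
The stabilizer at the base point $b_0$ is $\q$. The other stabilizers are conjugate
to $\q$, hence coisotropic. Let $C=B\times\g$ be the Courant algebroid \eqref{act}.

Given a volume form on $B$, define a section $\chi$ of $C$ by
$\ip\chi a=\dv\rho(a)$ for $a\in\g$. For constant sections $a,b$, formula
\eqref{act} gives
\[
\ip{\chi\circ a}b=\dv[\rho(a),\rho(b)]-\rho(a)\dv\rho(b)+\rho(b)\dv\rho(a)=0 .
\]
Thus $\chi\circ a=0$, and the vector field $I=\rho(\chi)$ commutes with every
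$\rho(a)$. Multiplying the volume form by $e^\varphi$ adds $D\varphi$ to $\chi$, so
$I$ does not depend on the volume form. By transitivity, $I$ vanishes either
everywhere or nowhere.

\emph{Step 2: we may assume that $B=\R^r$, and that $I=0$ or $I=\partial_1$.}
If $I=0$, shrink $B$ to a coordinate box around $b_0$ and identify each interval
analytically with $\R$. Otherwise choose the box so that $I=\partial_1$. The
components of the $\rho(a)$ are then independent of $x^1$. So the action extends to
all $x^1\in\R$, and it remains transitive with coisotropic stabilizers and
$I=\partial_1$. Now identify the other intervals with $\R$.

From here on use the coordinate volume form. If $I=\partial_1$, the functions
$\ip\chi a$ are independent of $x^1$. Since $a\circ\chi=D\ip a\chi$, we get
\[
\rho(a)\ip\chi\chi=2\ip{a\circ\chi}\chi=2\,\partial_1\ip a\chi=0 .
\]
Hence $c=\ip\chi\chi$ is constant, and $\chi-\frac c2Dx^1$ is a null section with
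anchor $\partial_1$.

\emph{Step 3: the twist.} Apply Lemma~\ref{darb} to $C$. If $I=\partial_1$, take
$P_1=\chi-\frac c2Q^1$. Call the frame $(e'_a,P_i,Q^i)$. At $b_0$ the $Q^i$ span
$(\ker\rho)^\perp=\q^\perp$, and the $e'_a$ together with the $Q^i$ span $\q$. By
\eqref{act}, $e_a'\circ e_b'$ equals $[e_a',e_b']_\g$ modulo the $Q^i$. So evaluation
at $b_0$ identifies the quadratic Lie algebra spanned by the $e'_a$ with $\kk$.

Define a $C^\infty(B)$-linear map $\iota:\Gamma(C)\to S$ by
\[
e'_a\mapsto e_a,\qquad P_i\mapsto\partial/\partial x^i,\qquad
Q^i\mapsto\partial/\partial\tilde x_i .
\]
It preserves inner products, sends $D\varphi$ to $\nabla\varphi$, and preserves
brackets of frame elements. By \eqref{leib} it preserves all brackets. The constant
sections of $C$ satisfy $a\circ b=[a,b]$. Hence $E_a=\iota(a)$ is a twist of $\g$.
It is analytic if $e$ is.

\emph{Step 4: the dilaton.} Let $e$ be elementary. Fields of the form $s^a(x)e_a$ and
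$\alpha_i(x)\,\partial/\partial\tilde x_i$ are divergence-free. Therefore
\[
\dv E_a=\dv\rho(a)=\ip{\iota\chi}{E_a}.
\]
It suffices to show that $\iota\chi$ is a gradient, for then any $\lambda$ with
$2\nabla\lambda=\iota\chi$ is an analytic dilaton.

If $I=\partial_1$, then
$\iota\chi=\partial/\partial x^1+\frac c2\,\partial/\partial\tilde x_1$ is constant,
hence a gradient.

If $I=0$, write $\chi=s^ae_a'+\alpha_iQ^i$. The operator $\chi\circ(\cdot)$ is
$C^\infty(B)$-linear and kills the constant sections, so it vanishes. By
\eqref{leib},
\[
0=\chi\circ P_j=-(\partial_js^a)e_a'+(\partial_i\alpha_j-\partial_j\alpha_i)Q^i .
\]
So $s$ is constant and $\alpha=\dd\varphi$ on $\R^r$. The equations
$\chi\circ e_b'=0$ now say that $s$ is central in $\kk$. Thus
$\iota\chi=s^ae_a+\nabla\varphi$ is the sum of a constant field and a gradient.
\end{proof}

\subsection*{Proof of Theorem \ref{B}}

By \eqref{flat}, twists of two algebras on $N_1$ and $N_2$ combine to a twist of
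their orthogonal sum on $N_1\times N_2$. An abelian algebra has the constant twist.
So (b) follows from Lemma~\ref{red} and Proposition~\ref{ind}.

\paragraph{Part (a).}
Give $\f{su}(2)$ any nondegenerate invariant form. Choose an orthogonal basis
$b_1,b_2,b_3$ with $\ip{b_i}{b_i}$ all equal to $1$ or all equal to $-1$. Let $y^i$
be the corresponding coordinates and put $\kappa=\ip{[b_1,b_2]}{b_3}$. We use a
rotation twist, as in \cite{DFMR}:
\begin{equation}\label{su2}
R(y)=\exp(\kappa y^3\,b_1\wedge b_2).
\end{equation}
By \eqref{Phi}, $\Phi_R=\kappa\,\dd y^1\wedge\dd y^2\wedge\dd y^3$. The matrix $R(y)$
preserves this form, so $R$ is a twist of $\f{su}(2)$. Its fields depend only on
$y^3$ and have constant third component, so they are divergence-free.

Hence every orthogonal sum of copies of $\f{su}(2)$ and an abelian algebra has an
elementary twist. Lemma~\ref{red} and Proposition~\ref{ind} now give the twist and
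the dilaton for $\g$.

Each simple factor of $\core(\g)$ is a definite subspace of $\g$. If $n_\pm\le7$, it
has dimension at most $7$. The only compact simple Lie algebra of dimension less than
$8$ is $\f{su}(2)$.

\paragraph{Part (c).}
Take $\q$ from Lemma~\ref{red} and put $\kk=\q/\q^\perp$. If $\core(\g)=0$, use the
constant twist of $\kk$. The resulting $E_a$ depend only on the $x^i$, so they satisfy
the strong constraint.

Conversely, let $U$ be a strongly constrained twist matrix, and fix a point $m$. The
gradients of the entries of $U$ at $m$ span an isotropic subspace $\mathcal N$, and
$\Omega^U_u=0$ at $m$ for $u\in\mathcal N^\perp$. By \eqref{Phi}, the form
$\ip{[a,b]}c$ vanishes on the coisotropic subspace
$\f p=U(m)^{-1}\mathcal N^\perp$ of $\g$.

Let $\bar{\f p}$ be the image of $\f p\cap\q$ in $\kk$. Its orthogonal space is the
image of
\[
(\f p^\perp+\q^\perp)\cap\q=(\f p^\perp\cap\q)+\q^\perp ,
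\]
so $\bar{\f p}$ is coisotropic. The form $\ip{[a,b]}c$ vanishes on $\bar{\f p}$, which
means that $[\bar{\f p},\bar{\f p}]\subset\bar{\f p}^\perp\subset\bar{\f p}$. Thus
$\bar{\f p}$ is a subalgebra, and $\f l=[\bar{\f p},\bar{\f p}]$ is an isotropic
subalgebra.

Write $\kk=\kk_+\oplus\kk_-$ as an orthogonal sum of a positive definite ideal and a
negative definite ideal. Since $\bar{\f p}^\perp$ is isotropic, it meets each
$\kk_\pm$ in zero. So $\bar{\f p}$ projects onto both $\kk_\pm$, and $\f l$ projects
onto both $[\kk_\pm,\kk_\pm]$. These projections are injective on $\f l$, because
$\f l$ is isotropic. Hence $\f l$ is the graph of a sign-reversing isomorphism between
the positive and negative parts of $\core(\g)$. The core contains no opposite pair, so
both parts are zero. \qed

\begin{ex}
A noncompact simple real Lie algebra of dimension at most $14$ is split, complex,
$\f{su}(2,1)$ or $\f{so}(4,1)$. Only the last has $\f c(\f s)\ne0$. So for $d\le7$,
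the ideals that contribute to the core are $\f{su}(2)$ and $\f{so}(4,1)$.

Here is an explicit twist for $\f{so}(4,1)$. Use the conformal grading
\[
\f{so}(4,1)=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \g_0=\f{so}(3)\oplus\R ,
\]
and identify flat space with this algebra. Let $R(X_0)$ be the twist \eqref{su2} on
$\f{so}(3)$, extended by the identity on the orthogonal complement. Put
\[
U(X)=R(X_0)\exp(\ad X_{-1}).
\]
Let $f(a,b,c)=\ip{[a,b]}c$, and let $f_0$ be its component on $\g_0$. The second factor
has $\Omega_u=\ad u_{-1}$, so its three-form \eqref{Phi} is $f-f_0$. The first factor
has $\Phi_R=f_0$, preserves $f_0$ and the grading, and fixes $\g_{-1}$ pointwise. By
\eqref{prod}, $\Phi_U(Ru,Rv,Rw)=f(u,v,w)$. Since $\exp(\ad X_{-1})$ preserves $f$, we
get $F_U=f$.

Adding two abelian directions gives a twist of the $O(6,6)$ gauging
$\f{so}(4,1)\oplus\R^2$. This gauging is not a sum of $O(3,3)$ gaugings, and by
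Theorem~\ref{B}(c) it has no strongly constrained twist.
\end{ex}

\section{Proof of Theorem \ref{C}}

We add one monomial at a time by a small, rapidly oscillating rotation. The method is
modelled on Nash's spirals \cite{Nash}.

Let $b_1,\dots,b_n$ be an orthogonal basis with $\ip{b_i}{b_i}=\epsilon_i=\pm1$, and let
$y^i$ be the corresponding coordinates. For $\kappa\in\R$ put
$c=2\kappa\epsilon_1\epsilon_2\epsilon_3$. For a positive integer $N$ define
\[
\Lambda(t)=\cos t\;b_3\wedge b_1+c\sin t\;b_3\wedge b_2,\qquad
R_N=\exp\bigl(N^{-1/2}\Lambda(Ny^3)\bigr).
\]
Then $R_N$ is analytic and periodic, and $R_N\to1$ uniformly. Since
$[b_3\wedge b_1,b_3\wedge b_2]=\epsilon_3\,b_1\wedge b_2$, the commutator
$[\Lambda,\Lambda']=c\,\epsilon_3\,b_1\wedge b_2$ is constant. The formula
$(\partial e^Z)e^{-Z}=\sum_{k\ge0}(\ad Z)^k\partial Z/(k+1)!$ gives, uniformly,
\[
\Omega^{R_N}=\dd y^3\otimes\Bigl(N^{1/2}\Lambda'(Ny^3)
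+\tfrac12c\,\epsilon_3\,b_1\wedge b_2+O(N^{-1/2})\Bigr).
\]
The large first term contributes nothing to $\Phi_{R_N}$, because
$\dd y^3\wedge b_3^\flat=0$. Hence
\[
\Phi_{R_N}=\kappa\,\dd y^1\wedge\dd y^2\wedge\dd y^3+O(N^{-1/2}).
\]

Now fix any analytic periodic $U$. Then $U$ and $\Omega^U$ are bounded. By \eqref{prod},
as $N\to\infty$,
\[
R_NU\to U,\qquad
\Phi_{R_NU}\to\Phi_U+\kappa\,\dd y^1\wedge\dd y^2\wedge\dd y^3
\]
uniformly. The same holds for any three distinct indices.

Start from $U=1$ and apply this once for each monomial of $f$, choosing each $N$ after
the previous ones. For any $\delta>0$ we obtain an analytic periodic $U$ with
$\sup|U-1|<\delta$ and $\sup|\Phi_U-f|<\delta$. By \eqref{Phi},
$\sup|F_U-f|=O(\delta)$ as $\delta\to0$, with a constant depending only on $f$ and the
norms. \qed

\medskip
Theorem~\ref{C} supplies no dilaton. The derivatives of $U$ are unbounded as
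$\varepsilon\to0$, so it does not yield an exact twist in the limit. By
Theorem~\ref{B}(b), local twists exist for all quadratic Lie algebras if and only if
they exist for the compact simple ones of rank at least two. That case remains open.

\end{document}
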